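\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite,hyperref}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\p{\partial}
\def\bw{{\bar w}}
\def\bz{{\bar\zeta}}
\def\D{\mathcal{D}}
\def\re{\mathrm{Re}\,}
\def\im{\mathrm{Im}\,}
\numberwithin{equation}{section}

\title{\scshape Nonlinear Primaries on the Celestial Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Pasterski and Puhm found that one conformal primary graviton, added to the flat metric, solves the full Einstein equations. Their spacetimes contain a single celestial insertion, and they are complex. We lift each restriction in turn. Specifically, we 1) construct an exact, conformally covariant vacuum metric for any number $N$ of positive helicity primaries with distinct positions and arbitrary dimensions $\Delta_j\neq-1$, explicit up to $N$ scalar equations; 2) give a bound on the amplitudes under which principal series superpositions are regular on all of regulated Minkowski space, and show that they are of Petrov type {\bf I}; 3) include any number of gluon primaries with rank one nilpotent colors, obtaining exact Einstein-Yang-Mills solutions and a non-abelian double copy; 4) complete every graviton primary, and every shadow primary with $\re\Delta\neq\frac32$, to a real Lorentzian vacuum solution that is still conformally covariant; and 5) prove that shadow primaries with $\re\Delta=\frac32$ have no such completion.
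\end{abstract}

\tableofcontents

\section{Introduction}

Celestial holography describes scattering in terms of operators on the sphere at null infinity. The bulk side of its dictionary starts from conformal primary wavefunctions~\cite{PS}, which solve the linearized field equations and transform like 2D primaries. Correlators have many insertions and gravity is nonlinear, so one would like to know what spacetime a collection of primaries creates at finite amplitude.

Pasterski and Puhm~\cite{PP} answered this question for one insertion. They showed that a spin-2 primary, or its shadow, is a Kerr-Schild double copy~\cite{MOW} of a spin-1 primary, and therefore an exact complex vacuum metric of type {\bf N}. In their treatment, primaries at different points can be combined only at linear order. The same holds for adding the complex conjugate to make the metric real.

Celestial amplitudes have since been computed on Kerr-Schild~\cite{GMP} and self dual radiative~\cite{ABZ} backgrounds. Spacetimes with many gravitons of one helicity are governed by the constructions of Penrose and Newman~\cite{Penrose,Newman}, which Adamo, Mason and Sharma have adapted to scattering~\cite{AMS1,AMS2}. These require solving a nonlinear differential equation on the sphere. This has been done for special backgrounds, such as a plane wave, Gibbons-Hawking metrics~\cite{AMS2} and self dual black holes~\cite{Kim}. For a generic collection of gravitons there is the perturbiner expansion~\cite{RS}. Its coefficients are known at all multiplicities, as a sum over marked trees due to Miller~\cite{Miller} and, for wavefunction coefficients, as a determinant of exponentially growing size~\cite{CN}. These expansions are formal and depend on a reference spinor. In the integrable systems literature, Ferapontov and Pavlov~\cite{FP} showed that the heavenly equation has many $N$-phase solutions, characterized by a compatible system of differential equations.

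Here we extend the exactness result of~\cite{PP} in two directions. First, we superpose arbitrarily many primaries at finite amplitude. All interactions are contained in $N$ scalar equations and the inverse of one $N\times N$ matrix. The solution is covariant, involves no reference spinor, and equals the metric of~\cite{PP} when $N=1$. In suitable coordinates it is an $N$-phase solution that sums the trees of~\cite{Miller}. Second, we decide for every complex $\Delta$ whether a primary or shadow primary has a real, covariant nonlinear completion. The answer is yes except on one line.

Several of our tools are classical. We encode half-flat metrics in pencils of closed two-forms, following Pleba\'nski and Gindikin~\cite{Plebanski,Gindikin}. For gluons we use the dressing method of Belavin and Zakharov~\cite{BZ}; flat space multi-wave solutions of self dual Yang-Mills theory are due to de Vega and to Korepin and Oota~\cite{deVega,KO}. For real solutions we use the field equations familiar from colliding plane waves~\cite{Szekeres,Griffiths}.

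Section~\ref{sec:pre} sets up coordinates and says what covariance means at finite amplitude. Section~\ref{sec:sup} constructs the $N$-primary metric, and section~\ref{sec:weyl} finds its curvature. Section~\ref{sec:dc} adds gluons and gives the double copy. Section~\ref{sec:real} treats real completions and depends only on section~\ref{sec:pre}. What remains open is collected in section~\ref{sec:out}.

\section{Null Coordinates and Covariant Families}\label{sec:pre}

We use the mostly-plus conventions of~\cite{PP}, with
\be
q^\mu=(1+w\bw,\,w+\bw,\,i(\bw-w),\,1-w\bw)\,,\qquad \epsilon^\mu=\tfrac{1}{\sqrt2}\p_wq^\mu\,.
\ee
A vector $V$ is conveniently expanded as
\be\label{comp}
-q\cdot V=V_{00}+V_{10}w+V_{01}\bw+V_{11}w\bw\,,\qquad V^2=V_{10}V_{01}-V_{00}V_{11}\,.
\ee
A label $j$ denotes evaluation at an insertion point $(w_j,\bw_j=w_j^*)$, and $w_{ij}=w_i-w_j$. In sections~\ref{sec:sup}-\ref{sec:dc} the unlabeled $w$ and $\bw$ are independent complex variables. Setting $o_j=\bw-\bw_j$, we have
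\be\label{ip}
q\cdot q_j=-2(w-w_j)o_j\,,\qquad q\cdot\epsilon_j=-\epsilon\cdot q_j=\sqrt2\,o_j\,,\qquad \epsilon\cdot\epsilon_j=0\,.
\ee

Each point of the sphere defines coordinates on Minkowski space,
\be
u=-q\cdot X\,,\qquad v=-\frac{X^2}{u}\,,\qquad \zeta=\p_w\log u\,,\qquad\bz=\p_\bw\log u\,,
\ee
in which $\eta=-du\,dv+u^2d\zeta\, d\bz$. The polarization vector $m=\epsilon+(\epsilon\cdot X)q/u$ of~\cite{PP} obeys $m\cdot dX=-u\,d\zeta/\sqrt2$. The $J=+1$ primary, the $J=+2$ primary and the $J=+2$ shadow primary are thus
\be\label{prim}
A^\Delta=-\tfrac{1}{\sqrt2}u^{1-\Delta}d\zeta\,,\qquad h^\Delta=\tfrac12u^{2-\Delta}d\zeta^2\,,\qquad \widetilde h^\Delta=\tfrac12u\,v^{\Delta-1}d\zeta^2\,.
\ee

Let $X\mapsto\Lambda X$ and $w\mapsto w'$ be a Lorentz transformation and its M\"obius map, and put $\varrho=(dw'/dw)^{-1/2}$. Then
\be\label{mob}
w-w_j\mapsto\frac{w-w_j}{\varrho\varrho_j}\,,\qquad u\mapsto\frac{u}{\varrho\bar\varrho}\,,\qquad v\mapsto\varrho\bar\varrho\,v\,,\qquad\zeta\mapsto\varrho^2\zeta-\varrho\,\p_w\varrho\,.
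\ee

\noindent{\bf Definition:} Consider a family of tensor fields depending on points $w_j$ and amplitudes $c_j$. It is {\it conformally covariant} with weights $(\Delta_j,J_j)$ if it is invariant under
\be\label{cov}
X\mapsto\Lambda X\,,\qquad w_j\mapsto w_j'\,,\qquad c_j\mapsto\varrho_j^{-\Delta_j-J_j}\bar\varrho_j^{\,-\Delta_j+J_j}c_j\,.
\ee
Every Taylor coefficient of such a family in the amplitudes transforms as a primary at each $w_j$. The basic example is $\eta+c\,h^\Delta$.
\vspace{1em}

We will need two facts about a general complex metric $g=\eta_{ab}E^aE^b$. From its coframe we form $e=-q_aE^a$ and
\be\label{Sig}
\Sigma(w)=e\wedge\p_\bw e=(E_{00}+wE_{10})\wedge(E_{01}+wE_{11})\equiv\Sigma_0+w\Sigma_1+w^2\Sigma_2\,.
\ee
The three coefficients span the self dual two-forms. First, they determine the metric, since contracting~\eqref{Sig} with a vector $V$ gives
\be\label{urb}
\iota_V\Sigma_0\wedge\iota_V\Sigma_1\wedge\Sigma_2=-g(V,V)\,\Sigma_0\wedge\Sigma_2\,.
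\ee
Second, if $d\Sigma(w)=0$ for all $w$, then the self dual half of the spin connection vanishes. The metric is then Ricci flat, with anti-self dual Weyl tensor~\cite{Plebanski}.

\section{Superposing Conformal Primaries}\label{sec:sup}

Fix distinct points $w_1,\dots,w_N$, dimensions $\Delta_j\neq-1$ and complex amplitudes $c_j$. To each insertion we attach a profile and a kernel,
\be\label{aS}
a_j(s)=\frac{c_j\,s^{1-\Delta_j}}{2(\Delta_j+1)}\,,\qquad
S_j(w,\bw)=-\frac{(m_j\cdot q)^2}{q_j\cdot q}=\frac{o_j}{w-w_j}\big[1+\zeta_j(w-w_j)\big]^2.
\ee
The kernel is the soft graviton factor, evaluated with the spacetime dependent polarization $m_j$.
\vspace{1em}

\noindent{\bf Definition:} The {\it dressed phases} $s_i(X)$ are the solution of
\be\label{dress}
s_i=u_i+\sum_{j\neq i}S_j(w_i,\bw_i)\,a_j(s_j)
\ee
that reduces to $s_i=u_i$ at zero amplitude. From now on $a_j$ means $a_j(s_j)$. Let $\phi$ be the diagonal matrix with entries $\phi_j$, where
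\be
\phi_j=-a_j'(s_j)=\frac{c_j}{2}\,\frac{\Delta_j-1}{\Delta_j+1}\,s_j^{-\Delta_j}\,,
\ee
and introduce the symmetric matrices
\be
M_{ij}=\frac{\bw_{ij}}{w_{ij}}\quad(M_{ii}=0)\,,\qquad G=\phi\,(1+M\phi)^{-1}\,.
\ee
The {\it $N$-primary metric} is
\be\label{g}
\boxed{\;g=\Big(\eta_{\mu\nu}+2\sum_{i,j}G_{ij}\,\epsilon_{i\mu}\epsilon_{j\nu}\Big)dY^\mu dY^\nu\,,\quad
Y=X+\sum_ja_j\Big(\tfrac12\zeta_j^2q_j-\sqrt2\,\zeta_j\epsilon_j\Big).\;}
\ee

Near any $X$ with all $u_j\neq0$, and for small amplitudes, the implicit function theorem gives a unique holomorphic solution of~\eqref{dress}, and $X\mapsto Y$ is a change of coordinates. We will show that {\it $g$ is an anti-self dual vacuum metric, that it is conformally covariant with weights $(\Delta_j,+2)$, and that}
\be\label{lin}
g=\eta+\sum_jc_j\,h^{\Delta_j}(X;w_j,\bw_j)+O(c^2)\,,
\ee
{\it with no correction when $N=1$.} We then make the smallness condition quantitative. Negative helicity follows by complex conjugation.

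\subsection{Einstein Equations}\label{sec:ein}

Put $y=-q\cdot Y$ and $p_j=-\sqrt2\,\epsilon_j\cdot Y=Y_{10}+\bw_jY_{11}$. By~\eqref{ip}, the shift from $X$ to $Y$ absorbs the polynomial part of each kernel:
\be\label{U}
U(w,\bw)\equiv u+\sum_jS_j\,a_j=y+\sum_j\frac{o_j\,a_j}{w-w_j}\,.
\ee
Equation~\eqref{dress} therefore becomes, in matrix notation,
\be\label{sy}
s=y+Ma\,,\qquad\text{so that}\qquad ds=(1+M\phi)^{-1}dy\,,\qquad da=-G\,dy\,.
\ee
Because $\epsilon_i\cdot\epsilon_j=0$, a coframe for $g$ is
\be\label{E}
E^a=dY^a+\sum_{i,j}G_{ij}\,\epsilon^a_i\,\epsilon_j\cdot dY\,,\qquad e=dy+\sum_io_i\beta_i\,,\qquad\beta\equiv G\,dp\,.
\ee
It differs from $dY^a$ by a nilpotent matrix, so $\det g=-1$ in the coordinates $Y^\mu$. Using $y-o_i\p_\bw y=y_i+(w-w_i)p_i$, we find
\be\label{expand}
\Sigma=dy\wedge\p_\bw dy+\sum_i\big[dy_i+(w-w_i)dp_i\big]\wedge\beta_i-\frac12\sum_{i,j}\bw_{ij}\,\beta_i\wedge\beta_j\,.
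\ee
Now let $\alpha=(1+M\phi)^{-1}dp$. Then $\beta_i=\phi_i\alpha_i$ and $dp=\alpha+M\beta$. Since $\alpha_i\wedge\beta_i=0$,
\be
\sum_i(w-w_i)\,dp_i\wedge\beta_i=\sum_{i,j}(w-w_i)M_{ij}\,\beta_j\wedge\beta_i=\frac12\sum_{i,j}\bw_{ij}\,\beta_i\wedge\beta_j\,.
\ee
This cancels the last term of~\eqref{expand}. The symmetry of $G$ and~\eqref{sy} give $\sum_idy_i\wedge\beta_i=-\sum_jda_j\wedge dp_j$, which leaves
\be\label{closed}
\Sigma=dy\wedge\p_\bw dy+\sum_jdp_j\wedge da_j\,.
\ee
This form is closed, so $g$ is an anti-self dual solution of the vacuum Einstein equations. The argument holds for arbitrary profiles $a_j(s)$.

\subsection{Conformal Covariance}

Neither $Y$ nor $\epsilon_j$ transforms covariantly, but $U$ does, and $U$ determines the metric. To see the latter, note that $dU\wedge\p_\bw dU$ is given by the right side of~\eqref{expand} with $\beta_i$ replaced by $da_i/(w-w_i)$. Partial fractions turn this into
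\be\label{USig}
dU\wedge\p_\bw dU=\Sigma+\sum_i\frac{(dy+M\,da)_i\wedge da_i}{w-w_i}=\Sigma\,,
\ee
where we used~\eqref{closed} and $ds_i\wedge da_i=0$. Thus $U$ plays the role of Newman's good cut function~\cite{Newman}.

The square bracket in~\eqref{aS} equals $u(w,\bw_j)/u_j$. Under~\eqref{mob} and~\eqref{cov}, and with $s_j\mapsto s_j/(\varrho_j\bar\varrho_j)$, we then have
\be
S_j\mapsto\frac{\varrho_j^3}{\bar\varrho_j}\,\frac{S_j}{\varrho\bar\varrho}\,,\qquad a_j\mapsto\frac{\bar\varrho_j}{\varrho_j^3}\,a_j\,.
\ee
These rules preserve~\eqref{dress}, so by uniqueness this is how the dressed phases transform. It follows that $U\mapsto U/(\varrho\bar\varrho)$. Since $\p_\bw\mapsto\bar\varrho^{\,2}\p_\bw$, the transformed data have two-forms $\varrho^{-2}\Sigma(w)$.

The rotated coframe $\Lambda^a{}_bE^b$ has $e\mapsto e/(\varrho\bar\varrho)$, and hence these same two-forms, while its metric is still $g$. By~\eqref{urb} the transformed data define the original metric. This proves covariance.

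\subsection{Recovering the Primaries}

For $N=1$ we have $s=u$, $G=-a'(u)$ and $p=u\zeta$. By covariance we may take $w_1=0$. The only shifted components of $Y$ are $Y_{01}=X_{01}+2a\zeta$ and $Y_{11}=X_{11}+a\zeta^2$, and so
\be\label{one}
g-\eta=d(u\zeta)\,d(2a\zeta)-du\,d(a\zeta^2)-a'\big[d(u\zeta)\big]^2=(2ua-u^2a')\,d\zeta^2=c\,h^\Delta.
\ee
This is the Kerr-Schild metric of~\cite{PP}, in the same coordinates. For general $N$, the metric is holomorphic in the amplitudes, and an insertion with $c_j=0$ drops out. Hence~\eqref{one} implies~\eqref{lin}.

At the excluded value $\Delta=-1$ one can take $a=-\frac c2s^2\log s$. The Einstein equations and~\eqref{lin} continue to hold, but our proof of covariance does not.

\subsection{Finite Amplitudes}\label{sec:glob}

Assume $\re\Delta_j\geq1$, which includes the principal series, and work in the coordinates $Y$. Choose $R>0$ such that
\be\label{bound}
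\sum_j\ell_j\,R^{-\re\Delta_j}\leq\frac12\,,\qquad \ell_j=|c_j|\,\frac{1+|\Delta_j-1|}{2|\Delta_j+1|}\,e^{2\pi|\im\Delta_j|}\,.
\ee
Such an $R$ exists for any amplitudes. Then {\it the metric is analytic and nondegenerate wherever all $|y_j|\geq2R$}, with branches chosen so that $|\arg y_j|\leq\pi$.

Indeed, on the polydisc $|s_j-y_j|\leq R$ we have $|s_j|\geq R$ and $|\arg s_j|<2\pi$. Therefore $|a_j|\leq\ell_jR^{1-\re\Delta_j}$ and $|\phi_j|\leq\ell_jR^{-\re\Delta_j}$. Since $|M_{ij}|\leq1$, the map $s\mapsto y+Ma(s)$ sends the polydisc into itself and contracts it by a factor $\frac12$ in the maximum norm. Its fixed point is holomorphic in $Y$ and $c$, and $\|M\phi\|\leq\frac12$ makes $1+M\phi$ invertible.

The usual regulator replaces real $Y$ by $Y\mp i\varepsilon(1,0,0,0)$, which gives $|\im y_j|\geq\varepsilon$. If~\eqref{bound} holds with $R=\varepsilon/2$, the metric is thus regular on all of regulated Minkowski space. The bound does not depend on the positions $w_j$.

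\section{Curvature and Petrov Type}\label{sec:weyl}

Choose functions $F_j$ with $F_j'(s)=-a_j(s)$ and set
\be
\Theta=\sum_jF_j(s_j)+\frac12\sum_{i,j}M_{ij}a_ia_j\,.
\ee
By~\eqref{sy}, $d\Theta=-\sum_ja_j\,dy_j$, so $G$ is the Hessian of $\Theta$ in the variables $y_j$. Writing $\p_{00}=\p/\p Y_{00}$ and $\p_{01}=\p/\p Y_{01}$, we obtain
\be\label{pleb}
g=dY\cdot dY+\p_{00}^2\Theta\,dY_{10}^2+2\p_{00}\p_{01}\Theta\,dY_{10}dY_{11}+\p_{01}^2\Theta\,dY_{11}^2\,.
\ee
This is the second heavenly form. Iterating~\eqref{sy} gives $\Theta=\sum_jF_j(y_j)-\sum_{i<j}M_{ij}F_i'(y_i)F_j'(y_j)+\dots$, the tree expansion of~\cite{Miller}.

The Weyl spinor of~\eqref{pleb} is a constant multiple of the fourth derivative of $\Theta$ along $\p_{00}$ and $\p_{01}$~\cite{Plebanski}. Its principal spinors are the roots of the quartic
\be
\mathcal C(\bw)=\D^4\Theta\,,\qquad\D=\bw\,\p_{00}-\p_{01}=\tfrac1{\sqrt2}\,\epsilon\cdot\p_Y\,.
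\ee
We have $\D y_j=o_j$. Define $\hat o=\D s=(1+M\phi)^{-1}o$ and $K=(1+M\phi)^{-1}M$. Differentiating $\D^2\Theta=\sum o_iG_{ij}o_j$ with the help of $dG=(1+\phi M)^{-1}d\phi\,(1+M\phi)^{-1}$ gives $\D^3\Theta=\sum_i\phi_i'\hat o_i^3$. Since $\D\hat o_i=-\sum_jK_{ij}\phi_j'\hat o_j^2$, we arrive at
\be\label{weyl}
\mathcal C=\sum_i\phi_i''\,\hat o_i^4-3\sum_{i,j}K_{ij}\,\phi_i'\phi_j'\,\hat o_i^2\hat o_j^2\,.
\ee
For $N=1$ this is proportional to $\Delta(\Delta-1)u^{-\Delta-2}o^4$, the type {\bf N} curvature of~\cite{PP}.

For $N=2$, let $\tau=M_{12}^2\phi_1\phi_2$ and $Q_i=\Delta_i+1+(2\Delta_i-1)\tau$. Inverting the $2\times2$ matrix gives
\be
(1-\tau)\,\mathcal C=\sum_{i=1,2}\frac{\Delta_i\phi_i}{s_i^2}\,Q_i\,\hat o_i^4-6M_{12}\frac{\Delta_1\phi_1\Delta_2\phi_2}{s_1s_2}\,\hat o_1^2\hat o_2^2\,.
\ee
The linear polynomials $\hat o_1$ and $\hat o_2$ are independent, so the four roots are distinct exactly when
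\be\label{disc}
\Delta_1\Delta_2\,\phi_1\phi_2\,Q_1Q_2\,\big(Q_1Q_2-9\Delta_1\Delta_2\tau\big)\neq0\,.
\ee
Call an insertion hard if $c_j\neq0$ and $\Delta_j\neq0,1$, so that it is not a Goldstone mode. For two hard insertions $\tau$ is not constant, and the last three factors in~\eqref{disc} are polynomials in $\tau$ that do not vanish at $\tau=0$. {\it Two hard primaries therefore give a metric of type {\bf I} at generic points.}

The same is true for every solution of section~\ref{sec:glob} with at least two hard insertions, say $1$ and $2$. No other $q_j$ lies in the span of $q_1$ and $q_2$. We can thus go to infinity in regulated Minkowski space with $y_1,y_2$ fixed and all other $|y_j|\to\infty$. For $j\geq3$, the functions $\phi_j,\phi_j',\phi_j''$ tend to zero. Along a subsequence $s_1$ and $s_2$ converge, and~\eqref{weyl} tends to the $N=2$ quartic. If $|y_1|$ and $|y_2|$ are large, then $\tau$ is small and~\eqref{disc} holds. The discriminant of $\mathcal C$ is analytic and not identically zero, so it is nonzero on a dense open set.

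\section{Non-Abelian Double Copy for Conformal Primaries}\label{sec:dc}

Type {\bf I} metrics lie outside the algebraically special class of the vacuum Kerr-Schild double copy. They are nevertheless double copies of superposed gluons. We construct these gluons directly on the background~\eqref{g}; setting all $c_j=0$ returns flat space.

\subsection{Gluon Primaries}

Give the point $w_j$ a gluon amplitude $b_j$, a dimension $\Delta^A_j\neq0$, and a color matrix $T_j=\chi_j\tilde\chi_j\in\mathfrak{gl}(n,\mathbb C)$. Here $\chi_j$ is a column, $\tilde\chi_j$ is a row, and $\tilde\chi_j\chi_j=0$. Such matrices span $\mathfrak{sl}(n,\mathbb C)$. Either $b_j$ or $c_j$ may vanish, so gluons and gravitons need not share positions. Define
\be
\psi_j=\frac{b_j\,s_j^{1-\Delta_j^A}}{\sqrt2\,\Delta_j^A}\,,\qquad C_{ij}=\frac{\tilde\chi_i\chi_j}{w_{ij}}\quad(C_{ii}=0)\,,\qquad H=\psi\,(1+C\psi)^{-1}\,,
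\ee
with $\psi$ diagonal, and
\be\label{A}
\Phi=\sum_{i,j}\chi_iH_{ij}\tilde\chi_j\,,\qquad A=\p_{00}\Phi\,dY_{10}+\p_{01}\Phi\,dY_{11}\,.
\ee
We claim that {\it $(g,A)$ is an exact solution of the Einstein-Yang-Mills equations} wherever $1+C\psi$ is invertible.

Let $E_a$ be the frame dual to~\eqref{E}. For fixed $w$ and varying $\bw$, the vectors
\be
L=q^aE_a=q\cdot\p_Y-\sqrt2\sum_{i,j}o_iG_{ij}\,\epsilon_j\cdot\p_Y
\ee
span the kernel of $\Sigma(w)$, and $\p_wL=2\D$. Using $Go=\phi\hat o$ and $o=(1+M\phi)\hat o$, we find
\be\label{Ls}
Ly_k=2\sum_j(1+M\phi)_{kj}(w-w_j)\hat o_j\,,\qquad\text{so}\qquad Ls_j=2(w-w_j)\hat o_j\,.
\ee
Now put $x_j=\sum_i\chi_iH_{ij}$ and consider
\be
\Psi=1+\sum_j\frac{x_j\tilde\chi_j}{w-w_j}\,,\qquad\Psi_j=\Psi\Big(1-\frac{\psi_jT_j}{w-w_j}\Big).
\ee
The matrix $\Psi_j$ has no double pole at $w_j$, since $\tilde\chi_j\chi_j=0$. Its residue there is $[x_j-(\chi_j-\sum_ix_iC_{ij})\psi_j]\tilde\chi_j$, which vanishes by the definition of $H$. Hence $\det\Psi=\det\Psi_j$ has no poles and equals $1$. Moreover
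\be
(L\Psi)\Psi^{-1}=(L\Psi_j)\Psi_j^{-1}+\frac{L\psi_j}{w-w_j}\,\Psi_jT_j\Psi_j^{-1}
\ee
is regular at $w_j$ by~\eqref{Ls}. The left side is thus entire in $w$, and equals its value $2\D\Phi$ at infinity.

Since $A(L)=-2\D\Phi$, we conclude that $(d+A)\Psi$ vanishes on $\ker\Sigma(w)$. These planes are integrable because $\Sigma(w)$ is closed. The curvature $\mathcal F=dA+A\wedge A$ must then vanish on them, which says that $\mathcal F\wedge\Sigma(w)=0$ for all $w$. So $\mathcal F$ is anti-self dual. It solves the Yang-Mills equations by the Bianchi identity, and its stress tensor vanishes. This proves the claim.

To exhibit the primaries, we change gauge:
\be
\hat A=\Omega^{-1}A\,\Omega+\Omega^{-1}d\Omega\,,\qquad\Omega=1-\sum_j\zeta_j\,x_j\tilde\chi_j\,.
\ee
Let $S_j^A=(w-w_j)^{-1}+\zeta_j$. For small amplitudes, $\hat\Psi=\Omega^{-1}\Psi$ is the unique matrix of the form $1+\sum_j\hat x_j\tilde\chi_jS_j^A$ for which each $\hat\Psi(1-\psi_jS_j^AT_j)$ is regular at $w_j$. This characterization is invariant, because $S_j^A\mapsto\varrho_j^2S_j^A$ and $\psi_j\mapsto\varrho_j^{-2}\psi_j$ when $b_j$ has weights $(\Delta_j^A,+1)$. The equation $(d+\hat A)\hat\Psi=0$ on the planes $\ker\Sigma(w)$ determines $\hat A$, so $\hat A$ is conformally covariant.

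For a single gluon on flat space, $T^2=0$ gives $\hat A=T(u\psi'-\psi)d\zeta=b\,TA^{\Delta^A}$. In general, $\hat A=\sum_jb_jT_jA^{\Delta_j^A}$ at first order in the amplitudes.

\subsection{From Color to Kinematics}

Take the flat space solution, in which $\psi_j$ is a function of $y_j$, and make the replacements
\be\label{dc}
\chi_j\to\begin{pmatrix}-\bw_j\\1\end{pmatrix},\qquad\tilde\chi_j\to\begin{pmatrix}1&\bw_j\end{pmatrix},\qquad\psi_j(y_j)\to\phi_j(s_j)\,.
\ee
Then $C\to M$ and $H\to G$. The resulting $2\times2$ matrix $\Phi$ gives the full metric:
\be
g=dY\cdot dY+\begin{pmatrix}-dY_{11}&dY_{10}\end{pmatrix}\Phi\begin{pmatrix}dY_{10}\\dY_{11}\end{pmatrix}.
\ee
The first two rules in~\eqref{dc} trade color vectors for momentum spinors. The third matches a gluon of dimension $\Delta_j+1$ with a graviton of dimension $\Delta_j$, and evaluates its profile on the dressed phase. This is a finite amplitude counterpart of the perturbative self dual double copy of Monteiro and O'Connell~\cite{MO}. The single copy is non-abelian: at second order $\Phi$ contains the terms $-\psi_i\psi_j[T_i,T_j]/w_{ij}$.

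\section{Real Conformal Primaries}\label{sec:real}

A real metric needs both helicities, so self duality is no longer available. We return to a single point $w$ and work inside the future light cone, where $u,v>0$.
\vspace{1em}

\noindent{\bf Definition:} Let $h$ be $h^\Delta$ or $\widetilde h^\Delta$. A {\it real completion} of $h$ is a family of real Lorentzian vacuum metrics that is conformally covariant with weights $(\Delta,+2)$, is smooth in $(X,c,\bar c)$ on a neighborhood of $\{c=0,\ u>0,\ v>0\}$, and satisfies
\be
g=\eta+c\,h+\bar c\,h^*+O(|c|^2)\,.
\ee

We will show that {\it $h^\Delta$ has a real completion for every $\Delta\in\mathbb C$, while $\widetilde h^\Delta$ has one if and only if $\re\Delta\neq\frac32$. For all primaries, and for shadows on the principal series, it exists throughout $u,v>0$ for every $c$.}

\subsection{Reduced Field Equations}

The modes~\eqref{prim} are invariant under translations of $\zeta$. We therefore consider
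\be\label{G2}
g=-\frac{e^k}{2\sqrt W}\,dx^+dx^-+W\Big(\sqrt{1+|P|^2}\,d\zeta\, d\bz+\tfrac12P\,d\zeta^2+\tfrac12\bar P\,d\bz^2\Big),
\ee
where the real functions $k$ and $W>0$ and the complex function $P$ depend on $x^\pm$. Flat space is $k=P=0$, $W=x^-=u^2$, $x^+=v$. The field $P$ is a coordinate on the hyperbolic plane, with metric
\be
\langle dP,dP\rangle=|dP|^2-\big(d\sqrt{1+|P|^2}\,\big)^2.
\ee
With subscripts denoting derivatives, the vacuum equations are~\cite{Szekeres,Griffiths}
\begin{align}
&W_{+-}=0\,,\qquad 2W\big(P_{+-}-\langle P_+,P_-\rangle P\big)+W_-P_++W_+P_-=0\,,\label{wave}\\
&\mathcal E^{(\pm)}\equiv W_{\pm\pm}-k_\pm W_\pm+\tfrac12W\langle P_\pm,P_\pm\rangle=0\,,\label{con}\\
&k_{+-}=-\tfrac12\langle P_+,P_-\rangle\,.\label{kk}
\end{align}
The combination $P_{+-}-\langle P_+,P_-\rangle P$ is the covariant derivative of $P_+$ along $\p_-$, and equally that of $P_-$ along $\p_+$.

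For the constructions we set $W_-=1$, and use $u=\sqrt W$ and $v=x^+$ as coordinates. Then $W_+$ is a function of $v$, and
\be
\p_-=\p_W\,,\qquad\p_+=\p_v+W_+\p_W\,,\qquad dx^-=2u\,du-W_+dv\,.
\ee
Suppose that~\eqref{wave} holds, and that $k_-=\frac12W\langle P_-,P_-\rangle$, which is $\mathcal E^{(-)}=0$. Differentiating the latter along $\p_+$ and using~\eqref{wave} gives~\eqref{kk}. It follows that
\be\label{prop}
\p_-\mathcal E^{(+)}=-W_+k_{+-}+\tfrac12\langle P_+,P_+\rangle-\tfrac12\langle P_+,P_++W_+P_-\rangle=0\,.
\ee
So the last constraint need only be checked as $u\to\infty$ at fixed $v$.

\subsection{Conformal Primaries}

For $h^\Delta$ we take $W_+=0$ and $P=c\,u^{-\Delta}$. Then~\eqref{wave} and $\mathcal E^{(+)}=0$ hold trivially, and $\mathcal E^{(-)}=0$ is solved by
\be
k=\begin{cases}-\dfrac{(\im\Delta)^2}{8\,\re\Delta}\,|P|^2-\dfrac{\re\Delta}{8}\log\big(1+|P|^2\big)\,,&\re\Delta\neq0\,,\\[10pt]
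\tfrac14|c\,\Delta|^2\log(uv)\,,&\re\Delta=0\,.\end{cases}
\ee
The quantities $|P|^2$, $uv$ and $u^2P\,d\zeta^2$ are invariant under~\eqref{mob} and~\eqref{cov}, so this is a real completion. It is a plane wave in Rosen form, as one would expect. It also covers $\widetilde h^1=h^1$.

\subsection{Conformal Shadow Primaries}

Shadows depend on both null coordinates, and their backreaction forces $W_+\neq0$. Let $\sigma=\Delta-1\neq0$ and $\delta=\re\sigma\neq\frac12$. We make the ansatz
\be\label{ans}
P=\frac{c\,v^\sigma}{u}f(\xi)\,,\qquad W_+=\kappa|c|^2v^{2\delta-1}\,,\qquad k=k(\xi)\,,\qquad\xi=\frac{|c|^2v^{2\delta}}{u^2}\,,
\ee
with $\kappa$ real, $f(0)=1$ and $k(0)=0$. It is covariant, since $\xi$ and $W_+dv^2/u$ are invariant. It will be a real completion once we find a solution that is smooth at $\xi=0$.

With $\vartheta=\xi\p_\xi$, the derivatives of $P$ are $WP_-=-(cv^\sigma/u)f_1$ and $vP_+=(cv^\sigma/u)f_2$, where
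\be
f_1=(\vartheta+\tfrac12)f\,,\qquad f_2=(\sigma+2\delta\vartheta)f-\kappa\xi f_1\,.
\ee
Their hyperbolic inner products are expressed through
\be
B_{ab}=\re(\bar f_af_b)-\frac{\xi\,\re(\bar ff_a)\,\re(\bar ff_b)}{1+\xi|f|^2}\,.
\ee
The wave equation~\eqref{wave} and the constraint $\mathcal E^{(-)}=0$ become
\be\label{ode}
\vartheta(\sigma+2\delta\vartheta)f=\xi\Big[\kappa(\vartheta+\tfrac12)^2f+B_{12}f\Big]\,,\qquad k=-\frac12\int_0^\xi B_{11}\,d\xi\,.
\ee
As $u\to\infty$, $\mathcal E^{(+)}$ tends to $|c|^2v^{2\delta-2}[(2\delta-1)\kappa+\frac12|\sigma|^2]$. By~\eqref{prop}, all the vacuum equations then hold provided
\be\label{kappa}
\kappa=\frac{|\Delta-1|^2}{6-4\,\re\Delta}\,.
\ee

It remains to solve~\eqref{ode} for $f$. At order $\xi^n$ the equation expresses $n(\sigma+2n\delta)$ times the $n$th Taylor coefficient in terms of lower ones and their conjugates. The number $\sigma+2n\delta=(2n+1)\delta+i\,\im\sigma$ never vanishes, so there is a unique formal series with $f(0)=1$. We now produce a true solution with this series.

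\subsubsection{Off the Principal Series}

If $\delta\neq0$, the coefficient $2\delta-\kappa\xi$ of $\vartheta^2f$ is nonzero at the origin. Together with its conjugate,~\eqref{ode} is then a system $\xi\,\mathbf f'=\mathbf F(\xi,\mathbf f)$ for $\mathbf f=(f-1,\vartheta f,\bar f-1,\vartheta\bar f)$, with $\mathbf F$ holomorphic at $(0,0)$. By the Briot-Bouquet convergence theorem, every formal power series solution of such a system with $\mathbf f(0)=0$ converges near the origin~\cite{HS}. This gives an analytic real completion for small $\xi$.

For real $\Delta$ the phase of $P$ is constant, and $\mathrm{arcsinh}|P|$ obeys the linear part of~\eqref{wave}. One finds
\be
\mathrm{arcsinh}|P|=\sqrt\xi\;{}_2F_1\Big(\tfrac12,\tfrac12;\tfrac32;\frac{\kappa\xi}{2\delta}\Big).
\ee
Linearly polarized waves of this kind are well known~\cite{Szekeres,AG}. As a check, $\Delta=2$ gives $f=\sqrt{1+\xi/4}$, a finitely superrotated vacuum of the type studied in~\cite{CL}.

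\subsubsection{On the Principal Series}

If $\sigma=i\lambda$, then $\kappa=\lambda^2/2$ and the origin is an irregular singular point, so we argue differently. Put $\omega=\lambda/2$, $t=1/(\kappa\xi)$ and $z=e^{i\omega t}\sqrt\xi\,f$. Equation~\eqref{ode} becomes
\be\label{osc}
\ddot z+\frac{\dot z}{t}+\omega^2z=\big(\langle\dot z,\dot z\rangle-\omega^2|z|^2\big)z\,,
\ee
with the hyperbolic metric evaluated at $z$. Truncating the formal series at order $\xi^n$ gives a function $z_n$ that solves~\eqref{osc} up to $O(t^{-n-5/2})$.

Write $z=z_n+r$, so that $\ddot r+\omega^2r=\mathcal N(t,r,\dot r)$ with $\mathcal N(t,0,0)=O(t^{-n-5/2})$. Both $z_n$ and $\dot z_n$ are of size $t^{-1/2}$, with leading coefficients independent of $n$, and the nonlinearity starts at cubic order. For $|r|+|\dot r|\leq t^{-n}$ and $t$ beyond some $t_n$, the function $\mathcal N$ thus has Lipschitz constant at most $C_0/t$, where $C_0$ does not depend on $n$. Consider the map
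\be
r(t)\mapsto\int_t^\infty\frac{\sin\omega(t'-t)}{\omega}\,\mathcal N\big(t',r(t'),\dot r(t')\big)\,dt'
\ee
on the unit ball of the norm $\sup_{t\geq t_n}t^n(|r|+|\dot r|)$. Its Lipschitz constant is at most $C_0(1+|\omega|^{-1})/n$. For large $n$ and $t_n$ it is a contraction of the ball, and its fixed point solves~\eqref{osc}.

Since $z_{n+1}-z_n$ and its derivative are $O(t^{-n-3/2})$, uniqueness of the fixed point shows that $z$ does not depend on $n$. Differentiating the equation shows that every $t$ derivative of $z-z_n$ is $O(t^{-n})$. As $n$ is arbitrary and $\p_\xi=-\kappa t^2\p_t$, the function $f$ is smooth at $\xi=0$.

Finally, the energy $\mathcal H=\langle\dot z,\dot z\rangle+\omega^2|z|^2$ obeys
\be
\dot{\mathcal H}=-\frac2t\langle\dot z,\dot z\rangle\,,\qquad\text{so}\qquad|\dot{\mathcal H}|\leq\frac{2\mathcal H}{t}\,.
\ee
This bounds $z$ and $\dot z$ on compact subsets of $t>0$. The solution therefore extends to all $\xi\geq0$, and the completion fills the interior of the future light cone for every amplitude.

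\subsection{The Obstructed Line}

The pole in~\eqref{kappa} is not an artifact of the ansatz. Suppose that $\widetilde h^\Delta$ has any real completion with $\re\Delta=\frac32$, and expand it modulo $c^2$ and $\bar c^2$.

The M\"obius maps that fix $w$ with $|\varrho|=1$ act as translations and rotations of $\zeta$, and they preserve $|c|^2$. The coefficient of $|c|^2$ in $g$ is invariant under them. It is thus a tensor in the $(u,v)$ plane plus a multiple of $d\zeta\, d\bz$, with components independent of $\zeta$ and $\bz$. To this order, $g$ can then be put locally in the form~\eqref{G2}, with $P=cv^\sigma/u$ and with $k$, $W$ and $x^\pm$ equal to their flat values up to $O(|c|^2)$.

Consider the mass function
\be
\mathfrak m=\sqrt W\,g^{\mu\nu}\p_\mu\sqrt W\,\p_\nu\sqrt W=-2e^{-k}W_+W_-\,,
\ee
which does not depend on the choice of null coordinates and vanishes in flat space. Equations~\eqref{wave} and~\eqref{con} give
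\be
\p_\pm\mathfrak m=e^{-k}\,W\,W_\mp\langle P_\pm,P_\pm\rangle\,.
\ee
At order $|c|^2$ this reads $\p_u\mathfrak m=0$ and $\p_v\mathfrak m=|c\sigma|^2/v$. Hence
\be\label{log}
\mathfrak m=|c|^2\big(|\Delta-1|^2\log v+\text{const}\big)\,.
\ee
Now apply a boost that fixes $w$. Invariance of $g$ requires $W\mapsto|\varrho|^{-4}W$, and so $\mathfrak m\mapsto|\varrho|^{-6}\mathfrak m$. For $\re\Delta=\frac32$ we also have $|c|^2\mapsto|\varrho|^{-6}|c|^2$. The bracket in~\eqref{log} would have to be invariant under $v\mapsto|\varrho|^2v$, and it is not. No real completion exists.

Physically, the mass radiated by these modes grows logarithmically in $v$. The logarithm introduces a scale that breaks conformal covariance, already at second order.

\section{Outlook}\label{sec:out}

We have removed the two restrictions on the exact solutions of~\cite{PP} separately, but not together. The $N$-primary metrics are complex, and they contain only unshadowed modes of one helicity. The real completions live at one point of the sphere. Off the principal series, we have constructed the shadow completions only for small $\xi$, and we make no claim of uniqueness for either construction. A real solution with insertions at several points would describe the scattering of both helicities, and is beyond these methods.

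Two applications seem within reach. The function $U$ in~\eqref{U} gives the twistor lines of the $N$-primary metric, which are the input needed for the background amplitudes of~\cite{AMS2}. This should give access to celestial correlators in the presence of several finite sources. It would also be worthwhile to understand the line $\re\Delta=\frac32$ from the boundary. The obstruction arises when a shadow graviton and its conjugate have total dimension $3$, the weight of the mass function. This resembles the resonances that produce logarithms in conformal perturbation theory.

\end{document}
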